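\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\pr}{\mathsf P}
\newcommand{\ep}{\mathsf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{^{\mathrm t}}
\DeclareMathOperator{\dist}{dist}

\title{Necessary and sufficient conditions for the convergence of\\ randomized urn models with reducible replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider generalized Friedman urns with i.i.d.\ replacement matrices of finite mean, in which no ball other than the drawn one is removed. The mean matrix may be reducible in any way. We give a necessary and sufficient condition for the almost sure convergence of the urn proportions, and show that the limit, whenever it exists, has an almost everywhere positive density on a polytope. In particular, we prove a conjecture of Zhang (2022), with its $L\log L$ assumption replaced by the exact condition, which is the convergence of certain series of Perron roots of truncated mean matrices. Under the $L\log L$ assumption we find the almost sure growth rate of every type in an arbitrary nonnegative urn with positive leading eigenvalue, answering two questions of Janson (2024). Under any weaker moment assumption the proportions may diverge almost surely.
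\end{abstract}

\section{Introduction}

The generalized Friedman urn is a basic model of reinforcement, used in the study of branching processes, random trees and adaptive clinical trials. The urn holds $d$ types of balls. Its composition after $n$ draws is a row vector $\bm Y_n\in\mathbb R_+^d$, with $\bm Y_0\neq\bm 0$ nonrandom, and
\begin{equation}\label{urn}
\bm Y_n=\bm Y_{n-1}+\bm X_n\bm D_n,\qquad
\pr(\bm X_n=\bm e_k\mid\mathscr F_{n-1})=\frac{Y_{n-1,k}}{|\bm Y_{n-1}|}.
\end{equation}
Here $\bm e_k$ is the $k$th unit vector, $|\bm x|=\sum_k|x_k|$, and $\mathscr F_{n-1}$ is the history of the first $n-1$ draws. The replacement matrix $\bm D_n$ is a copy of a random matrix $\bm D=(D_{k,q})$, independent of $(\mathscr F_{n-1},\bm X_n)$. The process stops if the urn becomes empty. The vector $\bm N_n=\sum_{m\le n}\bm X_m$ counts the draws of each type. We write $\bm H=\ep\bm D$, let $\lambda$ be the largest real part of an eigenvalue of $\bm H$, and put
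\[
\bm S_H=\{\bm v\ge\bm 0:\ |\bm v|=1,\ \bm v\bm H=\lambda\bm v\}.
\]

For irreducible $\bm H$, the almost sure convergence of $\bm Y_n/n$ goes back to Athreya and Karlin (1968) and Athreya and Ney (1972), under the $L\log L$ assumption
\begin{equation}\label{LlogL}
\ep\big[|D_{k,q}|\log^+|D_{k,q}|\big]<\infty
\end{equation}
for all $k,q$. In this case a finite mean is now known to suffice [Gangopadhyay and Maulik, 2019; Zhang, 2022]. Reducible urns were first treated in special cases, such as diagonal replacement [Athreya, 1969; Aletti, May and Secchi, 2009; Zhang et al., 2014] and deterministic balanced replacement [Gouet, 1997; Bose, Dasgupta and Maulik, 2009]. The two results closest to ours are the following.

Zhang (2022) assumes that $\bm H$ has a strictly positive right eigenvector for $\lambda$. He proves that $\bm Y_n/n$ approaches the set $\lambda\bm S_H$ if the mean is finite, and that it converges under \eqref{LlogL}. For nonnegative $\bm D$ with a finite second moment, he shows that the weights which the limit gives to the vertices of $\bm S_H$ have no atoms in $[0,1)$. He conjectures that \eqref{LlogL} is enough for this, and that the weights have densities with support $(0,1)$. His example on the sharpness of \eqref{LlogL} concerns the positivity of the limit, and leaves open whether convergence itself can fail.

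Janson (2024) assumes that $\bm D$ is triangular and has a finite $p$th moment for some $p>1$. He proves that each $Y_{n,k}$, divided by a suitable $n^a(\log n)^b$, converges almost surely to a positive limit, and he studies when these limits are degenerate or absolutely continuous. He asks whether \eqref{LlogL} suffices, and whether there is such a result for urns that are neither triangular nor irreducible (his Remarks 2.1 and 1.12).

For Galton--Watson processes, Kesten and Stigum (1967) treated the reducible case under $L\log L$ conditions. Normings under a finite mean alone were found by Seneta (1968) and Heyde (1970) for one type, and by Hoppe (1976) in the positively regular case.

In this paper we assume only a finite mean and put no condition on the class structure of $\bm H$. We determine exactly when $\bm Y_n/n$ converges and describe the law of the limit. Zhang's conjecture and positive answers to both of Janson's questions follow. We allow the drawn ball to be discarded. We do not treat the more general signed or non-homogeneous replacements for which Zhang (2022) also gives sufficient conditions.

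The main results are stated in Section 2. They are derived from a strong law with an explicit deterministic norming, given in Section 3, and all proofs are in Section 4. The method is to divide the continuous-time urn by the solution of a differential equation with truncated means. The quotient solves a linear averaging equation with a noise of finite total variance, which we control by a maximal inequality.

\section{Main results}

\begin{assumption}\label{A1}
$\bm H=\ep\bm D$ is finite and $\lambda>0$.
\end{assumption}

\begin{assumption}\label{A2}
$D_{k,q}\ge0$ for $k\ne q$. For each $k$, either $D_{k,k}\ge0$, or $D_{k,k}\ge-1$ and $Y_{0,k},D_{1,k},\dots,D_{d,k}$ are integers.
\end{assumption}

\begin{assumption}\label{A3}
The event $\Omega_\infty$ that every type is drawn infinitely often has positive probability.
\end{assumption}

We write $\pr^*=\pr(\,\cdot\mid\Omega_\infty)$. If $\bm D\ge\bm 0$ and $\bm Y_0>\bm 0$, then $\pr(\Omega_\infty)=1$ and $\pr^*=\pr$.

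\begin{remark}
Assumption \ref{A3} only discards irrelevant types. On the event that $S$ is the set of types drawn infinitely often, the other types are eventually absent; see \eqref{count}. By the Markov property, the results then apply to the urn with types $S$, provided its leading eigenvalue is positive.
\end{remark}

We use the following Perron--Frobenius facts. A matrix with nonnegative off-diagonal entries has a real eigenvalue, its \emph{root}, which exceeds the real parts of all its other eigenvalues and is nondecreasing in the entries. If the matrix is irreducible, the root is simple and has positive left and right eigenvectors. A $1\times1$ matrix counts as irreducible.

Write $k\preceq q$ if $k=q$ or there is a path from $k$ to $q$ along positive entries of $\bm H$. This relation splits the types into classes $\cC_1,\dots,\cC_r$ and partially orders the classes. We number them so that $\cC_i\preceq\cC_j$ implies $i\le j$, and so that the \emph{initial} classes, those preceded by no other, come first. The subscript $[j]$ denotes the restriction of a vector to $\cC_j$, or of a matrix to $\cC_j\times\cC_j$. Let $\lambda_j$ be the root of $\bm H_{[j]}$, so that $\lambda=\max_j\lambda_j$. The class $\cC_j$ is \emph{dominant} if $\lambda_j=\lambda$.

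We say that a random vector has a \emph{positive density} on a convex set $\bm K$ if its law is equivalent to the Lebesgue measure of the affine hull of $\bm K$, restricted to $\bm K$. If $\bm K$ is a point, this means that the vector is constant.

\begin{theorem}\label{T1}
Under Assumptions \ref{A1}--\ref{A3}, $\pr^*$-almost surely,
\begin{equation}\label{dist}
\dist\Big(\frac{\bm Y_n}{n},\lambda\bm S_H\Big)\to0,\qquad
\frac{\bm N_n}{n}-\frac{\bm Y_n}{\lambda n}\to\bm 0 .
\end{equation}
Moreover, under $\pr^*$ exactly one of the following holds.
\begin{itemize}
\item[\rm(a)] $\bm Y_n/n\to\lambda\bm V$ a.s., where $\bm V$ has a positive density on a nonrandom convex polytope $\bm K\subset\bm S_H$.
\item[\rm(b)] $\bm Y_n/n$ diverges a.s., and does not converge in probability.
\end{itemize}
Neither the alternative that occurs nor the polytope $\bm K$ depends on $\bm Y_0$.
\end{theorem}

Theorem \ref{T6} below decides between (a) and (b) for every such urn. The criterion is most explicit under the condition
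\begin{equation}\label{sep}
\text{no dominant class precedes another dominant class.}
\end{equation}
This is weaker than Zhang's condition that $\bm H\bm u\tr=\lambda\bm u\tr$ for some $\bm u>\bm 0$. Indeed, multiplying the rows $\cC_j$ of that equation by the positive left eigenvector of $\bm H_{[j]}$ shows that a dominant class $\cC_j$ then precedes no other class at all.

Let $\mathcal D$ be the set of indices of the dominant classes. Under \eqref{sep}, $\bm S_H$ is a simplex with one vertex $\bm v_j$ for each $j\in\mathcal D$, where $\bm v_j$ is positive on $\cC_j$ and zero on the other dominant classes. To see this, solve $\bm v\bm H=\lambda\bm v$ class by class: there is one free scalar on each dominant class and none on the others.

For $y>0$ let $\bm H^{(y)}=(\ep[D_{k,q}\wedge y])_{k,q}$, and let $\lambda_j(y)$ be the root of $\bm H^{(y)}_{[j]}$. Then $\lambda_j(y)\uparrow\lambda_j$ as $y\uparrow\infty$. Fix $y_0\ge1$ such that $\lambda_j(y_0)>0$ whenever $\lambda_j>0$, and define
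\begin{equation}\label{Lj}
L_j(y)=\exp\Big\{-\int_{y_0}^y\Big(\frac{\lambda}{\lambda_j(s)}-1\Big)\frac{ds}{s}\Big\},\qquad j\in\mathcal D,\ y\ge y_0 .
\end{equation}
These functions are nonincreasing and slowly varying.

\begin{theorem}\label{T2}
Suppose that Assumptions \ref{A1}--\ref{A3} and \eqref{sep} hold. Under $\pr^*$ there is a random vector $(\xi_j)_{j\in\mathcal D}$, with a positive density on $(0,\infty)^{\mathcal D}$, such that
\begin{equation}\label{explicit}
\frac{\bm Y_n}{\lambda n}-\frac{\sum_{j\in\mathcal D}\xi_jL_j(n)\bm v_j}{\sum_{j\in\mathcal D}\xi_jL_j(n)}\to\bm 0\quad a.s.
\end{equation}
Consequently:
\begin{itemize}
\item[\rm(a)] $\bm Y_n/n$ converges a.s.\ if and only if $p_j=\lim_nL_j(n)/\sum_{i\in\mathcal D}L_i(n)$ exists for all $j\in\mathcal D$. In that case $\bm K$ is the face of $\bm S_H$ spanned by $\{\bm v_j:p_j>0\}$.
\item[\rm(b)] $\bm Y_n/n$ converges a.s.\ to a limit $\lambda\sum_{j\in\mathcal D}\varpi_j\bm v_j$ with all $\varpi_j>0$ if and only if
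\begin{equation}\label{series}
\sum_{n=1}^\infty\frac{\lambda_i(n)-\lambda_j(n)}{n}\quad\text{converges for all } i,j\in\mathcal D .
\end{equation}
In that case $(\varpi_j)_{j\in\mathcal D}$ has a positive density on the whole unit simplex.
\end{itemize}
\end{theorem}

Condition \eqref{series} compares the tails of different classes. For example, it holds with no assumption beyond a finite mean when the dominant blocks $\bm D_{[j]}$ have the same law. It also holds under \eqref{LlogL}, and this proves Zhang's conjecture.

\begin{corollary}\label{C1}
Suppose that Assumption \ref{A1} and \eqref{sep} hold, that $\bm D\ge\bm 0$ and $\bm Y_0>\bm 0$, and that \eqref{LlogL} holds whenever $k,q$ lie in the same dominant class. Then $\bm Y_n/n\to\lambda\sum_{j\in\mathcal D}\varpi_j\bm v_j$ a.s., and $(\varpi_j)$ has a positive density on the unit simplex. If there are at least two dominant classes, each $\varpi_j$ therefore has a positive density on $(0,1)$.
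\end{corollary}

We now drop \eqref{sep} and look at the individual types. Put
\[
\mu_k=\max\{\lambda_j:\cC_j\preceq k\}.
\]
Let $\kappa_k+1$ be the largest number of distinct classes in a chain $\cC_{j_1}\preceq\cC_{j_2}\preceq\dots\preceq k$ whose roots all equal $\mu_k$, and let $\hat\kappa=\max\{\kappa_k:\mu_k=\lambda\}$.

\begin{theorem}\label{T3}
Suppose that Assumptions \ref{A1}--\ref{A3} hold, and that \eqref{LlogL} holds whenever $k,q$ lie in the same class $\cC_j$ and $\lambda_j=\mu_k>0$. Then, for every $k$ with $\mu_k>0$,
\begin{equation}\label{rate}
\frac{Y_{n,k}}{n^{\mu_k/\lambda}(\log n)^{\kappa_k-\hat\kappa\mu_k/\lambda}}
\quad\text{converges $\pr^*$-a.s.\ to a limit in }(0,\infty).
\end{equation}
If $\bm D\ge\bm 0$, this holds for all $k$. In either case, alternative {\rm(a)} of Theorem \ref{T1} occurs.
\end{theorem}

For triangular urns the exponents in \eqref{rate} are those of Janson (2024). Entries of $\bm D$ that link different classes need only a finite mean. The last theorem of this section shows that no moment condition weaker than \eqref{LlogL} guarantees convergence.

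\begin{theorem}\label{T4}
Let $f:[0,\infty)\to[0,\infty)$ satisfy $\liminf_{y\to\infty}f(y)/(y\log y)=0$. There is a nonnegative diagonal $2\times2$ matrix $\bm D$, with $\bm H$ the identity and $\ep f(D_{k,k})<\infty$ for $k=1,2$, such that for every $\bm Y_0>\bm 0$,
\[
\liminf_{n\to\infty}\frac{Y_{n,1}}{n}=0,\qquad \limsup_{n\to\infty}\frac{Y_{n,1}}{n}=1\qquad a.s.
\]
\end{theorem}

\section{General replacement with finite mean}

We use the embedding of Athreya and Karlin (1968), in the real-valued form used by Janson (2004, 2024). Let $\bm Z(t)$ be the Markov jump process with $\bm Z(0)=\bm Y_0$ in which type $k$ is drawn at rate $Z_k(t)$, each such draw adding an independent copy of the $k$th row of $\bm D$. The rates are linear and the means are finite, so $\bm Z$ does not explode and $\ep\bm Z(t)=\bm Y_0e^{t\bm H}$. If $\tau_n$ is the time of the $n$th draw, we may take $\bm Y_n=\bm Z(\tau_n)$.

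Let $G=\{k:\mu_k>0\}$. Note that $k\in G$ and $k\preceq q$ imply $q\in G$. Define $\bm z(t)\in\mathbb R^G$ by the \emph{truncated mean equation}
\begin{equation}\label{ode}
\bm z'(t)=\bm z(t)\bm H(t),\qquad H_{k,q}(t)=\ep\big[D_{k,q}\wedge(y_0\vee z_q(t))\big],\qquad \bm z(0)=\bm 1=(1,\dots,1).
\end{equation}
The right side is locally Lipschitz in $\bm z$ and grows at most linearly, so there is a unique global solution. Truncated means are a classical source of Seneta--Heyde constants; see Asmussen and Hering (1983). With the matrices $\bm H(t)$ now fixed, we also consider the linear equation
\begin{equation}\label{lin}
\bm x'(t)=\bm x(t)\bm H(t),\qquad \bm x(t)\in\mathbb R^G .
\end{equation}
Vectors in $\mathbb R^G$ are extended by zeros when they are compared with vectors in $\mathbb R^d$.

A type $k\in G\setminus\cC_j$ \emph{feeds} $\cC_j$ if $H_{k,q}>0$ for some $q\in\cC_j$. We call a class $\cC_j\subset G$ \emph{leading} if $\int_0^\infty z_k/z_q\,dt<\infty$ for all such pairs $(k,q)$. Let $\cL$ be the set of indices of the leading classes. They play the part of the leaders in Janson (2024), but without \eqref{LlogL} they are defined through the law of $\bm D$ and not only through $\bm H$.

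By Lemma \ref{L1} below, $|\bm z(t)|$ eventually increases to infinity, so for large $n$ we can define $t_n$ by $|\bm z(t_n)|=\lambda n$. We write $a\asymp b$ if $a/b$ eventually stays in a compact subset of $(0,\infty)$, which may be random.

\begin{theorem}\label{T5}
Suppose that Assumptions \ref{A1}--\ref{A3} hold. There are nonrandom solutions $\bm x^j$, $j\in\cL$, of \eqref{lin} and a random vector $(W_j)_{j\in\cL}$ with the following properties under $\pr^*$. The vector $(W_j)$ has a positive density on $(0,\infty)^{\cL}$, and the random solution $\bm x=\sum_{j\in\cL}W_j\bm x^j$ satisfies, a.s.\ for every $k\in G$,
\begin{gather}
Z_k(t)\sim x_k(t)\asymp z_k(t),\label{ct}\\
Y_{n,k}\sim\mu_kN_{n,k}\sim x_k(t_n)\Big(\frac{\lambda n}{|\bm x(t_n)|}\Big)^{\mu_k/\lambda}\asymp z_k(t_n).\label{dt}
\end{gather}
Moreover, a.s.,
\begin{equation}\label{track}
\frac{\bm Y_n}{\lambda n}-\frac{\bm x(t_n)}{|\bm x(t_n)|}\to\bm 0,\qquad
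\frac{\bm N_n}{n}-\frac{\bm x(t_n)}{|\bm x(t_n)|}\to\bm 0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{T6}
Suppose that Assumptions \ref{A1}--\ref{A3} hold. If $\bm x(t)/|\bm x(t)|$ converges as $t\to\infty$ for every solution of \eqref{lin} with $\bm x(0)>\bm 0$, then alternative {\rm(a)} of Theorem \ref{T1} holds. Otherwise alternative {\rm(b)} holds.
\end{theorem}

\section{Proofs}

Assumptions \ref{A1} and \ref{A2} are in force throughout. We write $\|\bm x\|=\max_k|x_k|$, and $c,C$ denote positive constants that may change from line to line. The vector $\bm u_j\tr$ is a positive right eigenvector of $\bm H_{[j]}$. In the first three lemmas, all vectors and matrices are indexed by $G$ or by subsets of $G$.

\begin{lemma}\label{L1}
{\rm(a)} $\bm z(t)>\bm 0$, and $z_k(t)\le Cz_q(t)$ if $k\preceq q$. Every $z_q(t)$ tends to infinity, and $\bm H(t)\to\bm H$.

{\rm(b)} Let $\bm x$ solve \eqref{lin} with $x_k\asymp z_k$ for all $k$. Then
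\[
x_q'/x_q\to\mu_q,\qquad |\bm x|'/|\bm x|\to\lambda,\qquad \dist(\bm x/|\bm x|,\bm S_H)\to0 .
\]
If $\mu_q=\lambda_j$ for $q\in\cC_j$, then $\bm x_{[j]}/|\bm x_{[j]}|$ converges to the normalized positive left eigenvector of $\bm H_{[j]}$.

{\rm(c)} If $j\in\cL$, then $\mu_q=\lambda_j$ for $q\in\cC_j$.
\end{lemma}

\begin{proof}
(a) We have $\bm H^{(y_0)}\le\bm H(t)\le\bm H$, and these matrices have nonnegative off-diagonal entries. Hence $\bm z>\bm 0$ and
\[
\bm z(s)\exp\{(t-s)\bm H^{(y_0)}\}\le\bm z(t)\le\bm z(s)\exp\{(t-s)\bm H\},\qquad s<t .
\]
The $(l,q)$ entry of either exponential is positive exactly when $l\preceq q$. So for $k\preceq q$ and $t\ge1$,
\[
z_k(t)\le C\sum_{l\preceq q}z_l(t-1)\le Cz_q(t).
\]
For $t\le1$ the bound holds by continuity. Each $q\in G$ is preceded by a class with $\lambda_j>0$, and for that class $|\bm z_{[j]}(t)|\ge ce^{\lambda_j(y_0)t}$. Thus $z_q\to\infty$, and so $\bm H(t)\to\bm H$.

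(b) Let $B$ be either $G$ or $\{k\in G:k\preceq q\}$. Then $\bm x_B'=\bm x_B\bm H_{BB}(t)$, and the root $\mu$ of $\bm H_{BB}$ is $\lambda$ or $\mu_q$, respectively. We claim that every limit point $\bm a$ of $\bm x_B/|\bm x_B|$ satisfies $\bm a\bm H_{BB}=\mu\bm a$.

Let $E$ be the union of the classes in $B$ with root $\mu$, let $F=B\setminus E$, and put $g(\bm x)=\sum_{\cC_j\subset E}\bm x_{[j]}\bm u_j\tr$. Choose $\beta'<\beta<\mu$, with $\beta'$ larger than the root of $\bm H_{FF}$ if $F\neq\emptyset$. For $t$ beyond some $T$ we have $\bm x(t)>\bm 0$ and $\bm H_{[j]}(t)\bm u_j\tr\ge\beta\bm u_j\tr$ for all $\cC_j\subset E$. So $e^{-\beta t}g(\bm x(t))$ is nondecreasing for $t\ge T$. From $\bm x_F'\le\bm x_F\bm H_{FF}+\bm x_E\bm H_{EF}$ we get
\[
|\bm x_F(t)|\le Ce^{\beta't}+C\int_T^te^{\beta'(t-s)}g(\bm x(s))\,ds\le Cg(\bm x(t)).
\]
Hence $|\bm x_B|\le Cg(\bm x)$ for $t\ge T$.

Suppose that $\bm x_B(s_n)/|\bm x_B(s_n)|\to\bm a$ with $s_n\to\infty$. Since $\bm H(t)\to\bm H$, for every real $s$,
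\[
\bm x_B(s_n+s)/|\bm x_B(s_n)|\to\bm\varphi(s):=\bm a\exp\{s\bm H_{BB}\}.
\]
Therefore $\bm\varphi\ge\bm 0$ and $|\bm\varphi|\le Cg(\bm\varphi)$ on all of $\mathbb R$. As $\bm\varphi\ge\bm 0$, the function $e^{-\mu s}g(\bm\varphi(s))$ is nondecreasing. So $e^{-\mu s}\bm\varphi(s)$ stays bounded as $s\to-\infty$. The eigenvalues of $\bm H_{BB}$ other than $\mu$ have real parts less than $\mu$, so by the Jordan decomposition this forces $\bm a\bm H_{BB}=\mu\bm a$. The claim is proved.

The claim gives $\bm x_B'-\mu\bm x_B=o(|\bm x_B|)$. With $B=G$ we obtain the second and third limits. With $B=\{k\in G:k\preceq q\}$ we obtain the first, because $|\bm x_B|\le Cx_q$ for large $t$ by (a). If moreover $q\in\cC_j$ and $\mu_q=\lambda_j$, then $\bm a_{[j]}\ne\bm 0$ and $\lambda_j\bm a_{[j]}-\bm a_{[j]}\bm H_{[j]}\ge\bm 0$. This vector is orthogonal to $\bm u_j>\bm 0$, so it vanishes. This proves the last assertion.

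(c) For a leading class, $(\log\bm z_{[j]}\bm u_j\tr)'$ is at most $\lambda_j$ plus an integrable function. By (b), $\mu_q\le\lambda_j$. The reverse inequality holds by definition.
\end{proof}

The substitution $r_k=x_k/z_k$ turns \eqref{lin} into the averaging equation
\begin{equation}\label{avg}
r_q'=\sum_{k\ne q}a_{k,q}(t)(r_k-r_q),\qquad a_{k,q}(t)=\frac{z_k(t)H_{k,q}(t)}{z_q(t)} .
\end{equation}
Write it as $\bm r'=\bm r\bm A(t)$, with solution $\bm r(t)=\bm r(s)\bm\Pi(s,t)$. The matrix $\bm A(t)$ has nonnegative off-diagonal entries and zero column sums. So for $s\le t$ the matrix $\bm\Pi(s,t)$ is nonnegative with unit column sums, and
\begin{equation}\label{contr}
\|\bm r\bm\Pi(s,t)\|\le\|\bm r\| .
\end{equation}
Put $\bm b_j=(\sum_{k\notin\cC_j}a_{k,q})_{q\in\cC_j}$. The class $\cC_j$ is leading exactly when $\int_0^\infty|\bm b_j|\,dt<\infty$.

\begin{lemma}\label{L2}
Let $\bm r$ be a solution of \eqref{avg}.

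{\rm(a)} For $j\in\cL$, the coordinates $r_q(t)$, $q\in\cC_j$, have a common limit $w_j(\bm r)$. For every $s$, this limit is within $2\|\bm r(s)\|\int_s^\infty|\bm b_j|\,dt$ of the interval $[\min_{q\in\cC_j}r_q(s),\max_{q\in\cC_j}r_q(s)]$.

{\rm(b)} For $q\in G$, the set $\cL(q)=\{j\in\cL:\cC_j\preceq q,\ \lambda_j=\mu_q\}$ is nonempty, and
\[
\min_{j\in\cL(q)}w_j(\bm r)\le\liminf_{t\to\infty}r_q(t)\le\limsup_{t\to\infty}r_q(t)\le\max_{j\in\cL(q)}w_j(\bm r).
\]

{\rm(c)} The linear map $\bm r\mapsto\bm w(\bm r)=(w_j(\bm r))_{j\in\cL}$ is onto $\mathbb R^{\cL}$.
\end{lemma}

\begin{proof}
By Lemma \ref{L1}(a) the rates $a_{k,q}$ are bounded. They are also bounded away from zero when $k\ne q$ lie in one class and $H_{k,q}>0$. The diagonal block $\bm\Pi_{[j]}$ is the solution matrix for $\bm A_{[j]}$. By irreducibility there is therefore a $\delta>0$ such that
\begin{equation}\label{mix}
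\text{all entries of }\bm\Pi_{[j]}(s,t)\text{ are at least }\delta\quad\text{when }1\le t-s\le2 .
\end{equation}

(a) Let $\bm Q(s,t)$ be the solution matrix of \eqref{avg} on $\cC_j$ with the terms $k\notin\cC_j$ deleted. It has unit column sums, and $\bm Q\ge\bm\Pi_{[j]}$. As $t$ grows, the largest coordinate of $\bm r_{[j]}(s)\bm Q(s,t)$ does not increase and the smallest does not decrease. By \eqref{mix}, their difference is multiplied by at most $1-\delta$ in each unit of time. So all coordinates converge to one point of the stated interval. By variation of constants and \eqref{contr},
\[
\|\bm r_{[j]}(t)-\bm r_{[j]}(s)\bm Q(s,t)\|\le2\|\bm r(s)\|\int_s^\infty|\bm b_j|\,du .
\]
The right side tends to zero as $s\to\infty$, and (a) follows.

(b) We use induction on the class $\cC_j$ containing $q$. If it is leading, apply (a) and Lemma \ref{L1}(c). Suppose that it is not. Since $\bm 1\bm A_{[j]}=-\bm b_j$, \eqref{mix} gives
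\[
\bm 1-\bm 1\bm\Pi_{[j]}(n,n+2)=\int_n^{n+2}\bm b_j(u)\bm\Pi_{[j]}(u,n+2)\,du\ge\delta\int_n^{n+1}|\bm b_j|\,du\;\bm 1 .
\]
The last integrals have an infinite sum over the even $n$ or over the odd $n$. Hence $\bm\Pi_{[j]}(s,t)\to\bm 0$ as $t\to\infty$, for each $s$.

If $k$ feeds $\cC_j$ and $\mu_k<\mu_q$, then $z_k/z_q$ is integrable by Lemma \ref{L1}(b). So at least one feeding type has $\mu_k=\mu_q$, and for each such type $\emptyset\ne\cL(k)\subset\cL(q)$. Take any $m>\max_{i\in\cL(q)}w_i(\bm r)$, and consider the solution $\tilde{\bm r}=\bm r-m\bm 1$. By induction, $\tilde r_k\le0$ eventually for every feeding type with $\mu_k=\mu_q$. Thus $\tilde{\bm r}_{[j]}'\le\tilde{\bm r}_{[j]}\bm A_{[j]}+\eta\bm 1$ eventually, with $\eta\ge0$ integrable. For large $s$ and $t\ge s$,
\[
\tilde{\bm r}_{[j]}(t)\le\tilde{\bm r}_{[j]}(s)\bm\Pi_{[j]}(s,t)+\int_s^\infty\eta\,du\;\bm 1 .
\]
Letting $t\to\infty$ and then $s\to\infty$ gives $\limsup r_q\le m$. For the lower bound, consider $-\bm r$.

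(c) For $i\in\cL$, take the solution that equals the indicator of $\cC_i$ at time $s$. By (a), its image tends to the $i$th unit vector as $s\to\infty$. For large $s$ these images span $\mathbb R^{\cL}$.
\end{proof}

Fix solutions $\bm h^j$, $j\in\cL$, of \eqref{avg} such that $\bm w(\bm h^j)$ is the $j$th unit vector, and set $x^j_k=z_kh^j_k$. Then $\bm x^j$ solves \eqref{lin}. By Lemma \ref{L2}(b), every solution of \eqref{avg} satisfies
\begin{equation}\label{expand}
\bm r(t)-\sum_{j\in\cL}w_j(\bm r)\bm h^j(t)\to\bm 0 .
\end{equation}

Next we need a maximal inequality. Doob's inequality does not apply directly, because the integrand below depends on the upper limit. The proof adapts the device of bounding the minimum of two adjacent increments [Billingsley, 1968, Section 12].

\begin{lemma}\label{L3}
Let $\bm M$ be a square integrable martingale on $[s,\infty)$ whose paths are absolutely continuous apart from finitely many jumps in each bounded interval. Suppose that $\sum_qd\langle M_q\rangle_t\le\sigma(t)\,dt$ for a nonrandom integrable function $\sigma>0$. Then, with $C_d$ depending only on $d$,
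\[
\ep\sup_{t\ge s}\Big\|\int_s^td\bm M(u)\,\bm\Pi(u,t)\Big\|^2\le C_d\int_s^\infty\sigma\,dt .
\]
\end{lemma}

\begin{proof}
Fix $T<\infty$, and put $\bm\Gamma(a,t)=\int_{(a,t]}d\bm M(u)\bm\Pi(u,t)$. For $I=[a,b]\subset[s,T]$ write
\[
\Gamma(I)=\|\bm\Gamma(a,b)\|,\qquad \Gamma^*(I)=\sup_{t\in I}\|\bm\Gamma(a,t)\|,\qquad \sigma(I)=\int_I\sigma\,dt .
\]
Let $\ep_a$ denote conditional expectation given the history up to time $a$. The columns of $\bm\Pi$ are probability vectors, so $\ep_a\Gamma(I)^2\le d\sigma(I)$. Let $\Lambda$ be the least constant such that $\ep_a\Gamma^*(I)^2\le\Lambda\sigma(I)$ a.s.\ for every such $I$. It is finite by Doob's inequality, because \eqref{contr} gives $\|\bm\Gamma(a,t)\|\le\|\int_a^td\bm M(u)\bm\Pi(s,u)^{-1}\|$, and $\bm\Pi(s,u)^{-1}$ is bounded on $[s,T]$.

Split $I$ into a left part $I^-$ and a right part $I^+$ of equal $\sigma$-measure. By \eqref{contr},
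\begin{align*}
\Gamma^*(I)&\le\max\{\Gamma^*(I^-),\,\Gamma(I^-)+\Gamma^*(I^+)\}\\
&\le\max\{\Gamma^*(I^-),\Gamma^*(I^+)\}+\min\{\Gamma(I^-),\Gamma^*(I^+)\}.
\end{align*}
Iterate the splitting. Let $m_l$ be the maximum of $\min\{\Gamma(J^-),\Gamma^*(J^+)\}$ over the $2^l$ intervals $J$ of level $l$. The mesh tends to zero, and $\Gamma^*(J)$ is at most the total variation of $\bm M$ on $J$. Hence
\[
\Gamma^*(I)\le\sup_{a<t\le b}\|\Delta\bm M(t)\|+\sum_{l\ge0}m_l .
\]
The first term has conditional second moment at most $\sigma(I)$. Conditioning at the common endpoint of $J^-$ and $J^+$ gives
\[
\ep_am_l^4\le\sum_J\ep_a\big[\Gamma(J^-)^2\Gamma^*(J^+)^2\big]\le d\Lambda\,2^{-l}\sigma(I)^2 .
\]
Since $\sum_l2^{-l/4}<7$, Minkowski's inequality yields $\Lambda^{1/2}\le1+7(d\Lambda)^{1/4}$. So $\Lambda\le C_d$, and we let $T\to\infty$.
\end{proof}

We turn to the process $\bm Z$. A \emph{state} is a vector in $\mathbb R_+^d$ whose $k$th coordinate is an integer whenever $\pr(D_{k,k}<0)>0$. Since the rates are linear, the sum of independent processes started from states $\bm a$ and $\bm a'$ is a process started from $\bm a+\bm a'$. This is the branching property.

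The number $N_k(t)$ of draws of type $k$ up to time $t$ has compensator $\int_0^tZ_k\,du$. By the strong law for counting processes, almost surely,
\begin{equation}\label{count}
N_k(\infty)=\infty\iff\int_0^\infty Z_k\,du=\infty,\qquad\text{and then}\quad N_k(t)\sim\int_0^tZ_k\,du .
\end{equation}
The coordinate $Z_q$ can decrease only when $q$ is drawn. So a type that is drawn finitely often is eventually absent. In particular, if $k$ is drawn infinitely often and $k\preceq q$, then so is $q$.

The types outside $G$ form an urn of their own, whose mean matrix has root at most $0$. If the process is started at time $s$ from $\bm a$, then $\ep|\bm Z_{G^c}(t)|\le C(1+t-s)^d|\bm a_{G^c}|$. Hence, for every $\beta>0$,
\begin{equation}\label{outside}
\ep\sum\nolimits_t e^{-\beta t}\big(1+|\Delta\bm Z(t)|\big)\le C_\beta e^{-\beta s}|\bm a_{G^c}|,
\end{equation}
where the sum is over the times $t>s$ at which a type outside $G$ is drawn.

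Fix $0<\gamma<\min_{q\in G}\mu_q$. By Lemma \ref{L1} there is a $T_0$ such that $z_q'\ge\gamma z_q$ and $z_q\ge y_0\vee e^{\gamma t}$ for all $t\ge T_0$ and $q\in G$. From now on let
\[
\sigma(t)=\sum_{k,q\in G}z_k(t)\,\ep\big[(D_{k,q}/z_q(t))^2\wedge1\big].
\]
A term of this sum vanishes unless $k\preceq q$, and in that case $z_k\le Cz_q'$ for $t\ge T_0$. Therefore
\begin{equation}\label{sigma}
\int_{T_0}^\infty\sigma\,dt\le C\sum_{k,q}\ep\int_0^\infty\big((D_{k,q}/y)^2\wedge1\big)\,dy=2C\sum_{k,q}\ep|D_{k,q}|<\infty .
\end{equation}
This estimate is the reason why a finite mean suffices. Put
\[
\bm R(t)=\big(Z_q(t)/z_q(t)\big)_{q\in G},\qquad \Theta(s)=\sup_{t\ge s}\|\bm R(t)-\bm R(s)\bm\Pi(s,t)\| .
\]

\begin{lemma}\label{L4}
{\rm(a)} If $\bm Z$ is started at time $s\ge T_0$ from a state $\bm a$, then for $0<\epsilon<1$,
\[
\pr(\Theta(s)>\epsilon)\le\frac{C}{\epsilon^2}\Big\{(1+\|\bm R(s)\|)\int_s^\infty\sigma\,dt+e^{-\gamma s}|\bm a_{G^c}|\Big\}.
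\]

{\rm(b)} For every initial state the following holds almost surely. For $j\in\cL$, the coordinates $R_q(t)$, $q\in\cC_j$, have a common limit $W_j\in[0,\infty)$, and $\bm R(t)-\sum_{j\in\cL}W_j\bm h^j(t)\to\bm 0$.
\end{lemma}

\begin{proof}
(a) We split the jumps after time $s$ into three parts. Let $M_q$ be the compensated sum of $(\Delta Z_q\wedge z_q)/z_q$ over the draws of types in $G$. Let $J_q$ be the sum of $(\Delta Z_q-z_q)^+/z_q$ over the same draws. Let $I_q$ be the sum of $\Delta Z_q/z_q$ over the draws of types outside $G$. The compensator in $M_q$ has density $\sum_{k\in G}Z_kH_{k,q}(t)/z_q$. So \eqref{ode} gives $d\bm R=\bm R\bm A\,dt+d\bm M+d\bm J+d\bm I$, that is,
\begin{equation}\label{duhamel}
\bm R(t)-\bm R(s)\bm\Pi(s,t)=\int_s^t(d\bm M+d\bm J+d\bm I)(u)\,\bm\Pi(u,t).
\end{equation}

Let $\ell=1+\|\bm R(s)\|$ and $\rho=\inf\{t\ge s:\|\bm R(t)\|>\ell\}$. Up to time $\rho$ we have $\sum_qd\langle M_q\rangle\le\ell\sigma\,dt$, and $\bm J$ jumps at rate at most $\ell\sigma$. Consider the three events
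\[
\Big\{\sup_{t\ge s}\Big\|\int_s^{t\wedge\rho}d\bm M(u)\bm\Pi(u,t)\Big\|>\frac\epsilon2\Big\},\qquad
\{\bm J\text{ jumps in }(s,\rho]\},\qquad
\Big\{|\bm I(\infty)|>\frac\epsilon2\Big\}.
\]
By Lemma \ref{L3}, the bound on the jump rate, and \eqref{outside}, their total probability is at most the stated bound. Outside these events, \eqref{duhamel} has norm at most $\epsilon$ for all finite $t\le\rho$. If $\rho$ were finite, \eqref{contr} would give $\|\bm R(\rho)\|\le\ell-1+\epsilon<\ell$, which is impossible. So $\rho=\infty$ and $\Theta(s)\le\epsilon$.

(b) We first show that $\bm R$ is bounded. By time homogeneity, $\bm Z(t-s)$, $t\ge s$, is a process started at time $s$ from the fixed state $\bm Z(0)$. By (a) and \eqref{sigma},
\[
\pr\Big(\sup_{t\ge0}\max_{q\in G}\frac{Z_q(t)}{z_q(t+s)}<\infty\Big)\to1\qquad\text{as }s\to\infty .
\]
Since $z_q(t+s)/z_q(t)\to e^{\mu_qs}$ as $t\to\infty$, the event here does not depend on $s$. So $\bm R$ is a.s.\ bounded.

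Now apply (a) conditionally on $\bm Z(s)$. Since $\bm R$ is bounded and $e^{-\gamma s}\ep|\bm Z_{G^c}(s)|\to0$, we get $\Theta(s)\to0$ in probability. Hence $\Theta(s_n)\to0$ a.s.\ along some sequence $s_n\to\infty$. The solutions $\bm r^n=\bm R(s_n)\bm\Pi(s_n,\cdot)$ of \eqref{avg} satisfy $\limsup_t\|\bm R(t)-\bm r^n(t)\|\le\Theta(s_n)$. By Lemma \ref{L2}(a), $R_q(t)$ converges to $W_j=\lim_nw_j(\bm r^n)$ for $q\in\cC_j$, $j\in\cL$. The last assertion follows by applying \eqref{expand} to $\bm r^n$ and letting $n\to\infty$.
\end{proof}

The next proof uses the classical smoothing by the first jump time, and builds the process class by class, as Janson (2024) does type by type.

\begin{lemma}\label{L5}
Under Assumption \ref{A3}, $(W_j)_{j\in\cL}$ has a positive density on $(0,\infty)^{\cL}$ with respect to $\pr^*$.
\end{lemma}

\begin{proof}
Fix $j\in\cL$. For a state $\bm a$ supported on $\cC_j$, let $U(\bm a)$ be the limit $W_j$ for the process started from $\bm a$ at time $0$. By Lemma \ref{L1}(b),(c), delaying the start by $s$ multiplies this limit by $e^{-\lambda_js}$. So Lemmas \ref{L4}(a) and \ref{L2}(a) show that, for states $\bm a(s)$ supported on $\cC_j$ and $s\to\infty$,
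\begin{equation}\label{late}
\frac{a_q(s)}{z_q(s)}\to w\ \text{ for all }q\in\cC_j\quad\Longrightarrow\quad e^{-\lambda_js}U(\bm a(s))\to w\ \text{ in probability}.
\end{equation}

\emph{Step 1: positivity.} Let $p(\bm a)=\pr(U(\bm a)=0)$. By the branching property $p$ is multiplicative and nonincreasing, so $p(\bm a)=\prod_kp(\bm e_k)^{a_k}$. Taking $a_q(s)=\lceil z_q(s)\rceil$ in \eqref{late} shows that $p(\bm e_k)<1$ for some $k\in\cC_j$. From any $\bm e_q$ with $q\in\cC_j$, the process reaches a state with positive $k$th coordinate with positive probability. Hence $p(\bm e_q)<1$ for all $q\in\cC_j$, and
\begin{equation}\label{pa}
p(\bm a)\le e^{-c|\bm a|}.
\end{equation}

Let $\Omega_j$ be the event that all types in $\cC_j$ are drawn infinitely often. A draw of $k\in\cC_j$ changes $\bm Z_{[j]}\bm u_j\tr$ by an amount with mean $\lambda_ju_{j,k}>0$. By the strong law of large numbers, $|\bm Z_{[j]}(t)|\to\infty$ on $\Omega_j$. The conditional probability of $\{U(\bm a)=0\}$ given the history up to time $t$ is $p(\bm Z_{[j]}(t))$. So \eqref{pa} and L\'evy's zero-one law give $U(\bm a)>0$ a.s.\ on $\Omega_j$. Off $\Omega_j$ the class is drawn finitely often, and $U(\bm a)=0$. Thus
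\begin{equation}\label{surv}
\{U(\bm a)>0\}=\Omega_j\quad a.s.
\end{equation}

\emph{Step 2: the law of $U(\bm a)$ for $\bm a\ne\bm 0$.} This variable is unbounded. Indeed, by Step 1 the jump chain reaches states with arbitrarily large $\cC_j$-part with positive probability. The holding times are exponential, so it can do so before time $1$. Moreover, for any state $\bm b$ supported on $\cC_j$, $U(\bm b)$ stochastically dominates a sum of $\lfloor b_k\rfloor$ independent copies of $U(\bm e_k)$, which is not a.s.\ zero.

Let $\tau$ be the time of the first draw. Then $U(\bm a)=e^{-\lambda_j\tau}U'$, where $\tau$ is exponential with rate $|\bm a|$, and $U'\ge U(\bm a)$ is independent of $\tau$. On $(0,\infty)$ the law of $U(\bm a)$ therefore has the density
\[
w\mapsto\alpha w^{\alpha-1}\,\ep\big[(U')^{-\alpha};\,U'>w\big],\qquad\alpha=|\bm a|/\lambda_j .
\]
This density is positive everywhere, because $U'$ is unbounded.

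\emph{Step 3: a series for $W_j$.} Now start from $\bm Y_0$. Let $\mathscr A_i$ be the $\sigma$-field generated by the times, types and added rows of all draws from $\cC_1\cup\dots\cup\cC_i$. List the initial content of $\cC_j$ and its additions from earlier classes, omitting zero vectors, as $\bm a_1,\bm a_2,\dots$, with arrival times $s_1<s_2<\cdots$. This list is $\mathscr A_{j-1}$-measurable. By the branching property, given $\mathscr A_{j-1}$ we may construct $\bm Z_{[j]}$ as a sum of independent processes, the $i$th started from $\bm a_i$ at time $s_i$. The $i$th process contributes a limit $\zeta_i$ distributed as $e^{-\lambda_js_i}U(\bm a_i)$.

Condition also on these processes up to time $s$. Then $\sum_{s_i\le s}\zeta_i$ has the law of $e^{-\lambda_js}U(\bm a)$ with $\bm a=\bm Z_{[j]}(s)$. For $q\in\cC_j$ we have $R_q(s)\to W_j$ a.s. By \eqref{late} and dominated convergence, $\sum_{s_i\le s}\zeta_i-R_q(s)\to0$ in probability. Hence
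\[
W_j=\sum_i\zeta_i\quad a.s.
\]

\emph{Step 4: the joint law.} Let $\cC_1,\dots,\cC_m$ be the initial classes. They evolve independently, and $\Omega_\infty=\Omega_1\cap\dots\cap\Omega_m$ a.s. By \eqref{surv} and Step 2, under $\pr^*$ the variables $W_j$ with $j\in\cL$, $j\le m$, are independent and have positive densities on $(0,\infty)$.

Let $j\in\cL$ with $j>m$. Then $\Omega_\infty\in\mathscr A_{j-1}$ up to a null set, and $\sum_i|\bm a_i|=\infty$ on $\Omega_\infty$. We work on this event, conditionally on $\mathscr A_{j-1}$, so that the $\zeta_i$ are independent. By \eqref{pa}, a.s.\ some $\zeta_i$ is positive. For a Lebesgue null set $S$, each event $\{\zeta_i>0,\ \zeta_i\in S-\sum_{l\ne i}\zeta_l\}$ has probability zero by Step 2. So the conditional law of $W_j$ is absolutely continuous. The series $\sum_{i\ge2}\zeta_i$ converges, and each term has $0$ in its support, so the sum is less than any given $\epsilon>0$ with positive probability. As $\zeta_1$ has a density that is positive on $(0,\infty)$, the conditional law of $W_j$ is equivalent to Lebesgue measure on $(0,\infty)$.

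The variables $W_i$ with $i<j$ are $\mathscr A_{j-1}$-measurable. The lemma follows by induction on $j$ and Fubini's theorem.
\end{proof}

We now prove the results of Section 3, and then those of Section 2.

\begin{proof}[Proof of Theorem \ref{T5}]
We work under $\pr^*$. Lemma \ref{L5} gives the law of $(W_j)$. In particular all $W_j$ are positive, so $x_k\asymp z_k$ by Lemma \ref{L2}(b). Lemma \ref{L4}(b) now gives \eqref{ct}, and Lemma \ref{L1}(b) applies to $\bm x$.

By \eqref{count} and l'H\^opital's rule, $N_k(t)\sim x_k(t)/\mu_k$ for $k\in G$. By \eqref{outside}, $Z_k(t)+N_k(t)=O(e^{\beta t})$ for $k\notin G$ and every $\beta>0$. Since $|\bm x|'/|\bm x|\to\lambda$, the total number of draws up to time $t$ is asymptotic to $|\bm x(t)|/\lambda$. Hence
\begin{equation}\label{clock}
|\bm x(\tau_n)|\sim\lambda n=|\bm z(t_n)|\asymp|\bm x(t_n)| .
\end{equation}
It follows that $\tau_n-t_n$ is bounded. By Lemma \ref{L1}(b) again,
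\[
\frac{x_k(\tau_n)}{x_k(t_n)}\sim e^{\mu_k(\tau_n-t_n)},\qquad\frac{\lambda n}{|\bm x(t_n)|}\sim e^{\lambda(\tau_n-t_n)} .
\]
This proves \eqref{dt}, and hence \eqref{track} in the coordinates with $\mu_k=\lambda$. In the other coordinates all terms in \eqref{track} tend to zero.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T6} and \ref{T1}]
The relations \eqref{dist} follow from \eqref{track} and Lemma \ref{L1}(b).

Let $\cL^*=\cL\cap\mathcal D$, and let $\bm\Xi(t)$ be the matrix with rows $\bm x^j(t)/|\bm z(t)|$, $j\in\cL^*$. If $j\in\cL\setminus\cL^*$, then $\bm x^j/|\bm z|\to\bm 0$. Indeed, $h^j_q\to0$ by Lemma \ref{L2}(b) when $\mu_q=\lambda$, and $z_q/|\bm z|\to0$ otherwise. So by \eqref{expand}, every solution of \eqref{lin} satisfies
\begin{equation}\label{Xi}
\bm x(t)/|\bm z(t)|=\bm w^*\bm\Xi(t)+o(1),\qquad\text{where }\bm w^*=(w_j(\bm r))_{j\in\cL^*},\quad r_k=x_k/z_k .
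\end{equation}
For the random solution of Theorem \ref{T5}, $\bm w^*$ equals $\bm W^*=(W_j)_{j\in\cL^*}$. As $\bm x(0)$ ranges over the positive vectors, $\bm w^*$ ranges over an open subset of $O=(0,\infty)^{\cL^*}$. This follows from Lemma \ref{L2}(c) and the bound $r_q(t)\ge\min_kr_k(0)$.

The function $\bm\Xi$ is nonrandom, bounded and Lipschitz, and $t_{n+1}-t_n\to0$. So $\bm\Xi(t)$ and $\bm\Xi(t_n)$ have the same limit points. Each limit point $\bm B$ is nonnegative by Lemma \ref{L2}(b), and its entries sum to $1$ by \eqref{Xi} with $\bm x=\bm z$. It therefore defines a map $\pi_{\bm B}(\bm w)=\bm w\bm B/|\bm w\bm B|$ on $O$.

Suppose first that two limit points $\bm B,\bm B'$ define different maps. These maps agree only on the zero set of a nonzero polynomial map, which is Lebesgue null. So some solution with $\bm x(0)>\bm 0$ has no limiting direction. Also $\pi_{\bm B}(\bm W^*)\ne\pi_{\bm B'}(\bm W^*)$ a.s. By \eqref{track}, these two vectors are the a.s.\ limits of $\bm Y_n/(\lambda n)$ along two nonrandom subsequences. Thus alternative (b) holds.

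Suppose next that all limit points define the same map $\pi_{\bm B}$. Then every solution with $\bm x(0)>\bm 0$ has a limiting direction, and $\bm Y_n/(\lambda n)\to\bm V=\pi_{\bm B}(\bm W^*)$ a.s. By Lemma \ref{L5} and Fubini's theorem, the linear image $\bm W^*\bm B$ has a positive density on the cone generated by the rows of $\bm B$. Its radial projection $\bm V$ then has a positive density on the base $\bm K$ of this cone, which is the convex hull of the normalized nonzero rows. By \eqref{dist}, $\bm K\subset\bm S_H$. Thus alternative (a) holds.

Finally, $\bm\Xi$ does not depend on $\bm Y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $j\in\mathcal D$. By \eqref{sep}, every type $k$ feeding $\cC_j$ has $\mu_k<\lambda$, so $j\in\cL$. We first find the growth of $g=g_j=|\bm z_{[j]}|$.

Let $\bm u(y)\tr$ be the positive right eigenvector of $\bm H^{(y)}_{[j]}$ with $|\bm u(y)|=1$. The matrices $\bm H^{(y)}_{[j]}$, $y_0\le y\le\infty$, form a compact set on which the root is simple. So on this set the root and its normalized eigenvector are Lipschitz functions of the matrix. The entries of $\bm H^{(y)}$ are bounded, monotone and Lipschitz in $y$. Hence $\bm u(y)$ is Lipschitz and has finite total variation on $[y_0,\infty)$.

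Put $\psi=\bm z_{[j]}\bm u(g)\tr$. By Lemma \ref{L1}(a), $\psi$ and all $z_q$, $q\in\cC_j$, lie in $[cg,g]$. Moving the truncation level within this interval changes each entry of $\bm H^{(y)}_{[j]}$ by at most
\[
\eta=g\sum_{k,q\in\cC_j}\pr(D_{k,q}>cg).
\]
The function $\eta$ is integrable in $t$, because $g\le g'/\gamma$ for large $t$ and the means are finite. Differentiating $\psi$ gives, for almost all large $t$,
\[
\frac{\psi'}{\psi}=\lambda_j(\psi)+O\Big(\eta+|\bm b_j|+\Big|\frac{d}{dt}\bm u(g)\Big|\Big),
\]
and the error term is integrable. Let $\Phi(y)=\int_{y_0}^yds/(s\lambda_j(s))$. It follows that $\Phi(\psi(t))-t$ has a finite limit. By Lemma \ref{L1}(b), $\psi/g$ has a positive limit, so $\Phi(g(t))-t$ has a finite limit too. Since $e^{\lambda\Phi(y)}=y/(y_0L_j(y))$, we conclude that
\begin{equation}\label{gj}
g_j(t)/L_j(g_j(t))\sim c_je^{\lambda t}\qquad\text{for a constant }c_j\in(0,\infty).
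\end{equation}

Put $\theta_{n,j}=g_j(t_n)/n\le\lambda$. Then
\[
\theta_{n,j}L_j(n)/L_j(n\theta_{n,j})-\theta_{n,j}\to0 .
\]
Indeed, fix $0<\epsilon<1$. Where $\theta_{n,j}\ge\epsilon$, the difference tends to zero by slow variation. Where $\theta_{n,j}<\epsilon$, both terms lie in $[0,\epsilon]$ because $L_j$ is nonincreasing. Together with \eqref{gj}, this gives $\theta_{n,j}=c_jL_j(n)e^{\lambda t_n}/n+o(1)$.

Let $\bm x$ be the random solution of Theorem \ref{T5}. Then $|\bm x(t_n)|/n\asymp1$, the distance from $\bm x(t_n)/n$ to the cone generated by the $\bm v_j$ tends to zero, and $|\bm x_{[j]}(t_n)|/n=W_j\theta_{n,j}+o(1)$. Therefore
\[
\frac{\bm x(t_n)}{n}=\frac{e^{\lambda t_n}}{n}\sum_{j\in\mathcal D}\xi_jL_j(n)\bm v_j+o(1),\qquad\xi_j=\frac{c_jW_j}{|(\bm v_j)_{[j]}|}.
\]
Now \eqref{explicit} follows from \eqref{track}, and the law of $(\xi_j)$ from Lemma \ref{L5}.

The map $(p_j)\mapsto(\xi_jp_j/\sum_i\xi_ip_i)$ is a homeomorphism of the unit simplex that preserves each face. Together with the positive density of $(\xi_j)$, this proves (a). All the limits $p_j$ exist and are positive if and only if, for all $i,j\in\mathcal D$,
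\[
\log\frac{L_i(y)}{L_j(y)}=\lambda\int_{y_0}^y\frac{\lambda_i(s)-\lambda_j(s)}{\lambda_i(s)\lambda_j(s)}\,\frac{ds}{s}
\]
has a finite limit. The product $\lambda_i(s)\lambda_j(s)$ is monotone and bounded away from $0$ and $\infty$. By Abel's test, the condition is equivalent to the convergence of $\int^\infty(\lambda_i(s)-\lambda_j(s))\,ds/s$. This is equivalent to \eqref{series}, because for $n\ge y_0$,
\[
\Big|\int_n^{n+1}\lambda_j(s)\frac{ds}{s}-\frac{\lambda_j(n)}{n}\Big|\le\lambda_j(n+1)-\lambda_j(n)+\frac{\lambda}{n^2},
\]
which is summable. This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By the Lipschitz property used above, $0\le\lambda-\lambda_j(n)\le C\sum_{k,q\in\cC_j}\ep(D_{k,q}-n)^+$ for $j\in\mathcal D$ and $n\ge y_0$. For $y\ge0$ we have $\sum_n(y-n)^+/n\le y(1+\log^+y)$. So \eqref{LlogL} implies \eqref{series}, and Theorem \ref{T2}(b) applies.
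\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\bm x$ be the random solution of Theorem \ref{T5}. We show by induction on the class $\cC_j\subset G$ containing $q$ that
\begin{equation}\label{poly}
x_q(t)\sim\chi_qt^{\kappa_q}e^{\mu_qt}\qquad\text{for some random }\chi_q\in(0,\infty).
\end{equation}
Write $\bm x_{[j]}'=\bm x_{[j]}\bm H_{[j]}(t)+\bm\iota(t)$. If no type feeds $\cC_j$, then $\bm\iota=\bm 0$. Otherwise let $(\beta,\kappa)$ be the lexicographically largest pair $(\mu_k,\kappa_k)$ among the feeding types. By induction, $\bm\iota(t)=t^\kappa e^{\beta t}(\bm c+o(1))$ with $\bm c\ge\bm 0$ and $\bm c\ne\bm 0$.

Suppose that $\lambda_j<\beta$. Then $(\mu_q,\kappa_q)=(\beta,\kappa)$, and Lemma \ref{L1}(b) gives $\bm x_{[j]}(\beta\,\mathrm{Id}-\bm H_{[j]}+o(1))=\bm\iota$. The matrix $(\beta\,\mathrm{Id}-\bm H_{[j]})^{-1}$ has positive entries, so \eqref{poly} holds.

In the remaining cases $\mu_q=\lambda_j>0$. For large $t$, the function $\psi=\bm x_{[j]}\bm u_j\tr$ is positive and satisfies
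\[
\psi'=(\lambda_j-\eta)\psi+\bm\iota\bm u_j\tr,\qquad0\le\eta(t)\le C\sum_{k,l\in\cC_j}\ep(D_{k,l}-e^{\gamma t})^+ .
\]
By \eqref{LlogL}, $\eta$ is integrable. Solving this scalar equation shows that $e^{-\lambda_jt}\psi(t)$ has a positive finite limit if $\bm\iota=\bm 0$ or $\beta<\lambda_j$; in these cases $\kappa_q=0$. If $\beta=\lambda_j$, it is asymptotic to a positive multiple of $t^{\kappa+1}$; in this case $\kappa_q=\kappa+1$. By Lemma \ref{L1}(b), $x_q/\psi$ has a positive limit. This proves \eqref{poly}.

By \eqref{clock} and \eqref{poly}, $\tau_n^{\hat\kappa}e^{\lambda\tau_n}/n$ has a positive finite limit. So $\tau_n\sim\lambda^{-1}\log n$, and $e^{\lambda\tau_n}(\log n)^{\hat\kappa}/n$ has a positive finite limit. Substituting $t=\tau_n$ in \eqref{poly} gives \eqref{rate} for $k\in G$. Since $Y_{n,k}=o(n)$ for $k\notin G$, the vector $\bm Y_n/n$ converges a.s.

Finally, let $\bm D\ge\bm 0$ and $\mu_q=0$. Then each $k\preceq q$ is a class by itself with $D_{k,k}=0$, and $\kappa_q$ is the length of the longest path ending at $q$. If $q$ is initial, then $Z_q\equiv Y_{0,q}>0$. Otherwise, by \eqref{count} and the strong law of large numbers, $Z_q(t)\sim\sum_kH_{k,q}\int_0^tZ_k\,du$. By induction, $Z_q(t)/t^{\kappa_q}$ has a positive finite limit, and \eqref{rate} follows.
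\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Choose integers $1<n_1<n_2<\cdots$ such that the numbers $\epsilon_m=4^m/\log n_m$ satisfy
\[
\sum_m\epsilon_m\le\frac12,\qquad\sum_{i>m}\epsilon_i\le\frac1{\log n_m},\qquad\sum_m\frac{\epsilon_mf(y_m)}{y_m}<\infty
\]
for some points $y_m\in(n_m-1,n_m]$. This is possible by the assumption on $f$.

For $j=1,2$, let $D_{j,j}$ take the value $y_m$ with probability $\epsilon_m/y_m$ for each $m\equiv j\pmod2$. Let it take the value $1$ with probability $1-\sum_{m\equiv j}\epsilon_m$, and the value $0$ otherwise. Then $\ep D_{j,j}=1$ and $\ep f(D_{j,j})<\infty$. Take $y_0=1$ in \eqref{Lj}. For $y\ge1$,
\[
\delta_j(y):=1-\lambda_j(y)=\sum_{m\equiv j}\epsilon_m(1-y/y_m)^+\le\frac12,\qquad
-\log L_j(y)=\int_1^y\frac{\delta_j(s)}{1-\delta_j(s)}\,\frac{ds}{s}.
\]
If $j\equiv m$, then $-\log L_j(n_m)\ge\epsilon_m(\log y_m-1)\ge4^m-1$. If $j\not\equiv m$, then
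\[
-\log L_j(n_m)\le2\Big(\sum_{i<m}4^i+1\Big)\le\frac23\,4^m+2 .
\]
So $L_1(n)/L_2(n)$ has lower limit $0$ and upper limit $\infty$. The theorem follows from \eqref{explicit}.
\end{proof}

\end{document}
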